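\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}

\begin{document}

\begin{center}
{\large\bf First-order methods solve Gaussian linear programs in linearly many steps,\\ and no fewer}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine how many products with the constraint matrix are needed to solve a random linear program with $n$ variables and proportionally many constraints. In Todd's Gaussian ensemble with a planted optimum, the restarted Halpern primal-dual hybrid gradient method finds the optimal basis in $O(n)$ steps. The best previous bound for a method of this type was $\tilde O(n^{5/2})$. We prove that every algorithm needs $\Omega(n)$ products for this task, and that relative accuracy $\epsilon$ costs $\Theta(\min\{1/\epsilon,n\})$ products, uniformly in $\epsilon$ and $n$. For i.i.d.\ Gaussian data conditioned on solvability, the optimal vertex also requires $\Omega(n)$ products. In both ensembles an autonomous differential equation, built from fixed linear couplings and rectifiers, reaches accuracy $\epsilon$ in time $O(n\log(1/\epsilon))$.
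\end{abstract}

\section{Introduction}

An analog network with fixed couplings multiplies a vector by a matrix in one step. The first-order methods now used for large linear programming (LP) problems \cite{AHLL,LY} rely on the same operation. For both, the natural measure of computation time is the number of products with the constraint matrix $A\in\R^{m\times n}$ and its transpose. Worst-case bounds for these methods involve condition numbers that can be arbitrarily large, so one asks how the time scales on random instances.

Ben-Hur, Feinberg, Fishman and Siegelmann \cite{BFFS} carried out such an analysis for the Faybusovich flow. For Gaussian data they computed the distribution of its convergence rate, and they conjectured that the flow reaches the vicinity of the optimal vertex in time $O(n\log n)$. Its vector field contains the inverse of a state-dependent $m\times m$ matrix, which their model supplies at no cost. Two questions therefore remain. What is the computation time when only products with $A$ and $A^T$ are available? And what is the least time that any method can achieve?

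The best answer we know to the first question is due to Xiong \cite{Xiong}. He studied the restarted primal-dual hybrid gradient method (PDHG) in a version of Todd's ensemble \cite{Todd} with a planted optimal solution. For $m$ proportional to $n$ and a fixed confidence level, he proved that the method settles on the optimal basis after $\tilde O(n^{5/2})$ iterations for Gaussian matrices, and after $\tilde O(n^3)$ for sub-Gaussian ones. It then needs $O(n\log(1/\epsilon))$ more iterations.

The second question has been studied for related problems. Braverman, Hazan, Simchowitz and Woodworth \cite{BHSW} showed that the least eigenvalue of a Wishart matrix requires linearly many products, and deduced a worst-case bound for linear systems. Sharp worst-case bounds in terms of the condition number appear in \cite{DEM}, and bounds for matrix games in \cite{WF}. For a fixed number of steps in the limit of large dimension, optimal first-order estimators were identified in \cite{CMW}.

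In this paper we answer both questions. In the planted ensemble, restarted Halpern PDHG finds the optimal basis in $O(n)$ steps (Theorem \ref{upper}), and no algorithm finds it reliably with $o(n)$ products (Theorem \ref{basis}). The same method is optimal up to a constant at every accuracy $\epsilon\ge1/n$ (Corollary \ref{final}). In the ensemble of \cite{BFFS} we prove an upper bound $O(n\log(1/\epsilon))$, and a lower bound $\Omega(n)$ for finding the vertex. This upper bound is also attained by a flow that involves no matrix inversion.

The upper bounds come from a global error bound (Theorem \ref{errorbound}). At distance $d$ per coordinate from the optimum, about $dn$ basic variables are small enough to reach zero. Their positivity constraints block the directions in which the optimal basis matrix is nearly singular, so the effective condition number is $1/d$. For the lower bounds we use the idea of \cite{BHSW} that the unexplored part of a Gaussian matrix remains Gaussian. It gives the exact conditional law of the solution after any sequence of products. We then show that even one simplex pivot cannot be predicted, and we bound the information carried by positivity.

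Section 2 describes the method and the flow, and Section 3 the two ensembles. The error bound is proved in Section 4, and the resulting computation times in Section 5. Section 6 contains the lower bounds, and Section 7 a discussion. Two longer calculations are given in Appendices A and B.

\section{A first-order method and a flow for linear programming}

We consider the standard form
\[
\max\{c^Tx:\ Ax=b,\ x\ge0\},
\]
with dual variable $y\in\R^m$ and dual slack $s=A^Ty-c$. The columns of $A$ are $a_1,\dots,a_n$. In our ensembles the optimal triple $(x^*,y^*,s^*)$ is almost surely unique. The support of $x^*$ is the optimal basis $\cB$, with $|\cB|=m$, and the support of $s^*$ is its complement $\cN$. We put $\Delta_j=x_j^*+s_j^*$ and $z^*=(x^*,y^*)$.

For $z=(x,y)$ let $d(z)=\|z-z^*\|/\sqrt n$. If $x\ge0$, the residual of the optimality conditions is
\begin{equation}\label{res}
\eta(z)=\frac1{\sqrt n}\min\big\{\|(A^Ty-c-s,\ b-Ax)\|:\ s\ge0,\ x^Ts=0\big\}.
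\end{equation}

Assume $\|A\|\le3$. One step of PDHG \cite{CP} is the map $T(x,y)=(x^+,y^+)$, where
\[
x^+=\big(x+\tfrac16(c-A^Ty)\big)_+,\qquad y^+=y+\tfrac16\big(A(2x^+-x)-b\big).
\]
Let $M=\left(\begin{smallmatrix}I&-A^T/6\\-A/6&I\end{smallmatrix}\right)$, whose spectrum lies in $[\frac12,\frac32]$. Then
\[
6M(z-Tz)=(A^Ty^+-c-s,\ b-Ax^+)
\]
for some $s\ge0$ orthogonal to $x^+$. Thus $T$ is the resolvent of a monotone operator, and it is nonexpansive in the norm $\|z\|_M=(z^TMz)^{1/2}$. With $\rho(z)=\|z-Tz\|_M/\sqrt n$ we also get $\eta(Tz)\le8\rho(z)$.

The \emph{restarted Halpern method} works in epochs. From an anchor $z^0$ it iterates
\[
z^{k+1}=\frac{z^0+(k+1)Tz^k}{k+2}
\]
until $\rho(z^k)\le\rho(z^0)/2$, and then takes $z^k$ as the new anchor. The first anchor is $0$, and the current output is $Tz^0$. Up to details of the restart, this is the method of Lu and Yang \cite{LY}. Lieder \cite{Lieder} proved that, for every nonexpansive map of a Hilbert space with a fixed point $z^*$,
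\begin{equation}\label{lieder}
\|z^k-Tz^k\|\le\frac{2\|z^0-z^*\|}{k+1}.
\end{equation}

In continuous time the restarts can be replaced by a slowly moving anchor $w$, as in the regularized saddle flows of \cite{YM}:
\begin{equation}\label{flow}
\frac{dz}{dt}=Tz-z-\lambda(z-w),\qquad \frac{dw}{dt}=\frac\lambda4(z-w),\qquad z(0)=w(0)=0 .
\end{equation}
For $0<\lambda\le1$ the Lipschitz constant of this vector field is bounded by an absolute constant. The next lemma reduces both computation times to an error bound.

\begin{lemma}\label{det}
Let $\varphi(\eta)$ be either $n\eta$ or $\min\{\sqrt\eta,n\eta\}$. Suppose that $\|z^*\|\le K\sqrt n$, and that $\min\{d(z),1\}\le K\varphi(\eta(z))$ whenever $x\ge0$. Then for $0<\epsilon\le1$, with $C$ depending only on $K$:
\begin{itemize}
\item[(a)] after $Cn\log(2/\epsilon)$ steps, all outputs have $d\le\epsilon$;
\item[(b)] for the second choice of $\varphi$, after $C/\epsilon$ steps all outputs have $d\le\epsilon$ and $\eta\le\epsilon^2$;
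\item[(c)] for $0<\lambda\le1/(Cn)$, the flow satisfies $d(z(t))\le Ce^{-\lambda t/16}$.
\end{itemize}
\end{lemma}

\begin{proof}
The iterates stay in the ball $\|z-z^*\|_M\le2\|z^*\|_M$, on which $d$ and $\rho$ are bounded. Applying the hypothesis at $Tz$ gives $d(z)\le C\min\{1,\varphi(\rho(z))\}$ on this ball. By (\ref{lieder}), an epoch whose anchor has residual $\rho$ lasts at most $C\min\{1,\varphi(\rho)\}/\rho$ steps. Successive values of $\rho$ decrease by a factor of at least two. Summing $\min\{1/\rho,n\}$ over the epochs with $\rho\ge\epsilon/(Cn)$ gives (a). Summing $\rho^{-1/2}$ over those with $\rho\ge\epsilon^2/C$ gives (b).

For (c), take all norms to be $\|\cdot\|_M$. Let $Jw$ be the solution $z$ of $z-Tz=\lambda(w-z)$. Since $I-T$ is monotone, $J$ is firmly nonexpansive. Put $a=\|w-z^*\|$ and $p=\|z-Jw\|$. Both $\|Jw-w\|$ and $\|Jw-z^*\|$ are at most $a$. While $w$ is in the ball, the error bound improves the latter to $\|Jw-z^*\|\le Cn\lambda a\le a/4$. Hence, for almost all such times,
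\[
\dot a\le\tfrac\lambda4\big(p-\tfrac34a\big),\qquad \dot p\le-\lambda p+\|\dot w\|\le\tfrac\lambda4(a-3p).
\]
So $V=2a+p$ satisfies $\dot V\le-\lambda V/16$. Since $V(0)\le3\|z^*\|$, the point $w$ never leaves the ball. Finally, $\|z-z^*\|\le V$.
\end{proof}

\section{The probabilistic model}

We use two ensembles.
\begin{itemize}
\item In the \emph{planted ensemble} \cite{Todd,Xiong}, $A$ has i.i.d.\ $N(0,1/n)$ entries and $\cB$ is uniformly distributed. The $\Delta_j$ are absolute values of i.i.d.\ standard Gaussians, and $y^*$ is standard Gaussian. These are all independent, and $b=Ax^*$, $c=A^Ty^*-s^*$.
\item In the \emph{conditioned ensemble} \cite{BFFS}, the entries of $(A,b,c)$ are i.i.d.\ $N(0,1/n)$, conditioned on the existence of an optimal solution.
\end{itemize}

Fix $0<r<1/2$, assume $rn\le m\le(1-r)n$, and let $n$ be large. A statement involving a constant $C$ holds \emph{typically} if for every $\delta>0$ there is $C=C(r,\delta)$ for which it has probability at least $1-\delta$. Finitely many typical statements hold typically together. The value of $C$ may change from line to line.

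\begin{lemma}\label{typ}
In both ensembles, typically:
\begin{itemize}
\item[(i)] the singular values of $A$ lie in $[1/C,3]$, and $\|A_\cB^{-1}\|_F\le Cn$;
\item[(ii)] $\|x^*\|,\|y^*\|,\|s^*\|$ lie in $[\sqrt n/C,C\sqrt n]$, and $\|b\|\ge1/C$;
\item[(iii)] for every $\ell$ the $\ell$-th smallest $\Delta_j$ is at least $\ell/(Cn)$, so that $\sum_j\Delta_j^{-2}\le Cn^2$;
\item[(iv)] for $\ell\le m/2$ the $\ell$-th smallest coordinate of $x^*_\cB$ is at most $C\ell/n$.
\end{itemize}
\end{lemma}

\begin{proof}
For the conditioned ensemble we use the reflection argument of \cite{BFFS}. Exactly one choice of signs for the columns $(a_j,c_j)$ makes a given basis optimal. So, given $\cB$, the data are unconditioned Gaussian data with some columns reflected. It follows that $\|x^*\|$ and $\|y^*\|$ are distributed as $\chi_m/\chi_1$. The direction of $x^*_\cB$ is uniform in the positive orthant. Given $y^*$, the coordinates of $s^*_\cN$ are i.i.d.\ half-normal with scale $((1+\|y^*\|^2)/n)^{1/2}$. This gives (ii), which is immediate in the planted ensemble.

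The first part of (i) is standard \cite{V}. For an independent standard Gaussian vector $g$, the norm $\|A_\cB^{-1}g\|$ is distributed as $\sqrt n\,\chi_m/\chi_1$. Given $A_\cB$, it exceeds $\|A_\cB^{-1}\|_F/2$ with probability bounded below. This proves the second part.

Up to scale factors that are typically of order one, $x^*_\cB$ and $s^*_\cN$ are half-normal samples. The order statistics of $k$ uniform variables are distributed as $S_\ell/S_{k+1}$, where the $S_\ell$ are partial sums of i.i.d.\ exponentials. Both $\sup_\ell S_\ell/\ell$ and $\sup_\ell\ell/S_\ell$ are almost surely finite, which gives (iii) and (iv).
\end{proof}

\begin{lemma}\label{dual}
Let $W=\ker A$. In both ensembles, the triple $(W^\perp,s^*/\|s^*\|,x^*/\|x^*\|)$ has the law of $(W,x^*/\|x^*\|,s^*/\|s^*\|)$ with $m$ replaced by $n-m$.
\end{lemma}

\begin{proof}
This is clear in the planted ensemble. In the conditioned one, the constraints read $x\in x_0+W$ and $s\in s_0+W^\perp$, with $x_0\in W^\perp$ and $s_0\in W$. Before conditioning, $W$ is uniform, and given $W$ the directions of $x_0$ and $s_0$ are independent and uniform. Their lengths affect neither solvability nor the directions of $x^*$ and $s^*$. This description is symmetric.
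\end{proof}

\section{Bounding the distance to the optimal vertex}

We first treat the primal variables. Set $\gamma=0$ in the planted ensemble and $\gamma=1/2$ in the conditioned ensemble.

\begin{lemma}\label{growth}
Typically, the following holds for all $x\ge0$. With $R={\rm dist}(x-x^*,W)$ and $D=x^Ts^*$,
\begin{equation}\label{g1}
\|x-x^*\|\le C\big(nR+n^{3/2}D\big).
\end{equation}
Moreover, for all integers $\ell$ with $\ell\ge C$ and $\ell^{1+\gamma}\le n/C$,
\begin{equation}\label{g2}
\|x-x^*\|\le C\ell^\gamma\Big(\frac{nR}{\ell}+\frac{n^{3/2}D}{\ell^2}+\frac{\ell}{\sqrt n}\Big).
\end{equation}
\end{lemma}

\begin{proof}
We have $x_\cB-x^*_\cB=A_\cB^{-1}A(x-x^*)-\sum_{j\in\cN}x_jA_\cB^{-1}a_j$. So (\ref{g1}) follows from Lemma \ref{typ}(i) and the bound
\begin{equation}\label{col}
1+\|A_\cB^{-1}a_j\|\le Cn^{3/2}\Delta_j\qquad(j\in\cN).
\end{equation}
To prove it, let $a_j'=a_j$ in the planted ensemble and $a_j'=a_j-\Delta_jy^*/(1+\|y^*\|^2)$ in the conditioned one. Given $A_\cB$, $y^*$ and $s^*$, the vector $a_j'$ is centered Gaussian with covariance at most $I/n$. By Lemma \ref{typ} and Markov's inequality, typically $\sum_j\|A_\cB^{-1}a_j'\|^2/\Delta_j^2\le Cn^3$. The remaining terms in (\ref{col}) are at most $Cn\Delta_j$.

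Inequality (\ref{g2}) uses the positivity of the $\ell$ smallest basic variables. It is proved in Appendix A.
\end{proof}

Choosing $\ell$ according to the size of the residual gives the error bound.

\begin{theorem}\label{errorbound}
Let $\varphi(\eta)=\min\{\sqrt\eta,n\eta\}$ in the planted ensemble, and $\varphi(\eta)=n\eta$ in the conditioned ensemble. Typically, all $z=(x,y)$ with $x\ge0$ satisfy
\[
\min\{d(z),1\}\le C\varphi(\eta(z)).
\]
\end{theorem}

\begin{proof}
After $x^*$ and $s^*$ are rescaled to length $\sqrt n$, Lemma \ref{growth} is a statement about the triple of Lemma \ref{dual}. By Lemma \ref{typ}(ii), the rescaling only changes constants. Hence (\ref{g1}) and (\ref{g2}) also bound $\|s-s^*\|$ for all $s\ge0$, with $R'={\rm dist}(s-s^*,W^\perp)$ and $D'=s^Tx^*$.

Let $s$ attain the minimum in (\ref{res}), and put $r_1=A^Ty-c-s$ and $r_2=b-Ax$. Then
\[
R+R'\le C\sqrt n\,\eta,\qquad \|y-y^*\|\le C(\|s-s^*\|+\|r_1\|).
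\]
By complementarity,
\begin{equation}\label{gap}
D+D'=-(x-x^*)^T(s-s^*)=r_1^T(x-x^*)+r_2^T(y-y^*)\le n\eta d .
\end{equation}
With $q=n^2\eta$ and a constant $C_1\ge1$, we obtain
\[
d\le C_1\Big(\frac qn+qd\Big),\qquad d\le C_1\ell^\gamma\Big(\frac q{n\ell}+\frac{qd}{\ell^2}+\frac\ell n\Big).
\]
If $q\le1/(2C_1)$, the first inequality gives $d\le2C_1n\eta=2C_1\varphi(\eta)$.

Otherwise take $\ell=\lceil(Kq)^{1/(2-\gamma)}\rceil$. Here the constant $K$ is so large that $\ell$ exceeds the lower limit in Lemma \ref{growth} and $C_1q\ell^{\gamma-2}\le1/2$. In both ensembles $\ell^{1+\gamma}/n\le C\varphi(\eta)$. If $\ell$ violates the upper limit in Lemma \ref{growth}, then $\varphi(\eta)\ge1/C$ and there is nothing to prove. If not, the second inequality gives $d\le C\ell^{1+\gamma}/n$.
\end{proof}

\section{High-probability behavior}

In the planted ensemble, a residual of order $n^{-2}$ already determines the basis.

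\begin{lemma}\label{ident}
In the planted ensemble, typically, every $z=(x,y)$ with $x\ge0$ and $\eta(z)\le1/(Cn^2)$ has ${\rm supp}\,x=\cB$.
\end{lemma}

\begin{proof}
For $i\in\cB$ and $j\in\cN$ put $\pi_i=A_\cB^{-T}e_i$ and $t_{ij}=\pi_i^Ta_j$. Condition on the $\Delta$'s and on $\|A_\cB^{-1}\|_F$, with values as in Lemma \ref{typ}. By exchangeability, $\E\|\pi_i\|^2\le Cn$ and $\E t_{ij}^2\le C$. Markov's inequality, applied to $\sum_i\|\pi_i\|^2/\Delta_i^2$ and $\sum_{i,j}t_{ij}^2/(\Delta_i\Delta_j)^2$, shows that typically
\[
\|\pi_i\|\le Cn^{3/2}\Delta_i,\qquad|t_{ij}|\le Cn^2\Delta_i\Delta_j\qquad\text{for all }i,j.
\]
In the notation of the previous proof,
\[
x_i-\Delta_i=-\pi_i^Tr_2-\sum_{j\in\cN}t_{ij}x_j,\qquad
s_j-\Delta_j=(A_\cB^{-1}a_j)^T(r_1)_\cB-(r_1)_j+\sum_{i\in\cB}t_{ij}s_i .
\]
For small $q$, Theorem \ref{errorbound} and (\ref{gap}) give $D+D'\le Cq^2/n^2$. Using also (\ref{col}), the two right-hand sides are at most $C(q+q^2)\Delta_i$ and $C(q+q^2)\Delta_j$ in absolute value. So $x_\cB>0$ and $s_\cN>0$ when $q$ is small, and $x^Ts=0$ forces $x_\cN=0$.
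\end{proof}

We can now state the upper bounds. A vector $x$ has \emph{accuracy} $\epsilon$ if $\|x-x^*\|\le\epsilon\|x^*\|$.

\begin{theorem}\label{upper}
Typically, the following hold for all $0<\epsilon\le1$.
\begin{itemize}
\item[(a)] In the planted ensemble, the output of the restarted Halpern method has accuracy $\epsilon$ after $C/\epsilon$ steps. Its support is the optimal basis from step $Cn$ on.
\item[(b)] In both ensembles, the output has accuracy $\epsilon$ after $Cn\log(2/\epsilon)$ steps.
\item[(c)] In both ensembles, the flow (\ref{flow}) with $\lambda=1/(Cn)$ satisfies $\|x(t)-x^*\|\le Ce^{-\lambda t/16}\|x^*\|$. After time $O(n\log n)$, the $m$ largest coordinates of $x(t)$ form the optimal basis.
\end{itemize}
\end{theorem}

\begin{proof}
Lemma \ref{typ} and Theorem \ref{errorbound} supply the hypotheses of Lemma \ref{det}. For the basis in (a), use Lemma \ref{det}(b) with $\epsilon=1/(Cn)$, and then Lemma \ref{ident}. For the basis in (c), accuracy $n^{-2}$ suffices by Lemma \ref{typ}(iii).
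\end{proof}

\begin{remark}
Adding $A^Ty_0$ to $c$ only translates $y$. So the theorem remains true after any such change that keeps $\|y^*\|=O(\sqrt n)$. This includes the projection of $c$ onto $\ker A$ used in \cite{Xiong}.
\end{remark}

\section{Lower bounds on the computation time}

An \emph{algorithm with $k$ queries} receives $b$ and $c$. It then chooses $k$ pairs $(v,u)$ adaptively, and receives $(Av,A^Tu)$ for each. It may use randomness and unlimited memory and computation. Since the input is random, we may assume that it is deterministic. A step of PDHG costs two queries, and $m$ queries reveal all of $A$.

\subsection{The conditional law of the solution of a square system}

For $\nu\in\{0,1\}$, let $\PP_\nu$ be the law on $m\times m$ matrices with density proportional to $|\det H|^\nu e^{-\|H\|_F^2/2}$. Fix $\beta\ne0$ and put $x=H^{-1}\beta$. Consider an algorithm that makes queries $(v_t,u_t)$ to $H$, for $t\le m/4$. We may take the $v_t$ orthonormal. Let
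\[
V_t={\rm span}\{v_i:i\le t\},\qquad U_t={\rm span}\{\beta,u_i,Hv_i:i\le t\}.
\]
We give the algorithm all products $H^Tu$ with $u\in U_t$ for free, and write $\cF_t$ for its information after $t$ queries. It then knows that $x$ lies in the affine space
\[
X_t=\{x':P_{U_t}Hx'=\beta\},
\]
where $P$ denotes orthogonal projection. The direction of $X_t$ is $Y_t=H^{-1}U_t^\perp$, of dimension $N\ge m-2t-1$.

Put $|x'|_t={\rm dist}(x',V_t)$. Almost surely $Hv_i\notin U_{i-1}$ for each $i$, so $\beta\notin HV_t$. Since $HV_t\subset U_t$, it follows that $|\cdot|_t$ is a Euclidean norm on the span of $X_t$. Define
\[
d_t=\min_{x'\in X_t}|x'|_t,\qquad \sigma_{t,j}=\max_{y\in Y_t\setminus0}\frac{|y_j|}{|y|_t},\qquad S_{t,j}=\|P_{U_t^\perp}H^{-T}e_j\|=\max_{y\in Y_t\setminus0}\frac{|y_j|}{\|Hy\|}.
\]
Part (a) of the next lemma is a conditional version of the Cauchy law for Gaussian linear systems \cite{Girko}.

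\begin{lemma}\label{post}
\begin{itemize}
\item[(a)] Under $\PP_\nu$, given $\cF_t$, the density of $x$ on $X_t$ is proportional to $|x|_t^{-N-1-\nu}$.
\item[(b)] Under $\PP_0$, given $\cF_t$, the variable $S_{t,j}$ is distributed as $\sigma_{t,j}/\chi_1$.
\item[(c)] Under $\PP_1$, $\ \E[\sigma_{t,j}^2\mid x,\cF_0]\le(1+\zeta|x_j|)^2$, where $\zeta=\|H^T\beta\|/\|\beta\|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Each answer is a linear function of $H$ whose coefficients are determined by earlier answers. So under $\PP_0$, given $\cF_t$, the block $\Gamma=P_{U_t^\perp}HP_{V_t^\perp}$ is standard Gaussian. Since $HV_t\subset U_t$, we have $\Gamma=P_{U_t^\perp}H$. Thus $x$ is the zero of $\Gamma$ in $X_t$, and $|\det H|$ is a known multiple of $|\det\Gamma|_{Y_t}|$. In a $|\cdot|_t$-orthonormal basis, $H|_{Y_t}=\Gamma|_{Y_t}$ is a standard Gaussian $N\times N$ matrix. This proves (b).

By the Kac--Rice formula \cite{AW}, for $\Phi\ge0$,
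\[
\E_0[\Phi(x,\Gamma)\mid\cF_t]=\int_{X_t}(2\pi|x|_t^2)^{-N/2}\,\E_0\big[\,|\det\Gamma|_{Y_t}|\,\Phi(x,\Gamma)\ \big|\ \cF_t,\ \Gamma x=0\big]\,dx .
\]
Given $\Gamma x=0$, we have $\Gamma|_{Y_t}=G\Pi_x$. Here $G$ is a standard Gaussian $N\times N$ matrix, and $\Pi_x$ is the $|\cdot|_t$-orthogonal projection along $x$. The Jacobian of $\Pi_x$ on $Y_t$ is $d_t/|x|_t$. Including the weight $|\det H|^\nu$ proves (a).

The same formula shows that under $\PP_1$, given $x$ and $\cF_t$, the law of $G$ is Gaussian reweighted by $(\det G)^2$. For a Gaussian matrix $\E(\det G)^2=N!$. The cofactor formula gives $\E[(\det G)^2\|G^{-T}e_1\|^2]=N\cdot(N-1)!$, which is the same number. Therefore
\[
\E_1[S_{t,j}^2\mid x,\cF_t]=\max_{y\in Y_t\setminus0}\frac{y_j^2}{|\Pi_xy|_t^2}\ \ge\ \sigma_{t,j}^2 .
\]
The vector $\phi=e_j-x_jH^T\beta/\|\beta\|^2$ is orthogonal to $x$, and $\phi^Ty=y_j$ on $Y_0$. So for $t=0$ the maximum is at most $\|\phi\|^2$. Since $S_{t,j}\le S_{0,j}$, (c) follows.
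\end{proof}

We measure the progress of a query by
\[
\xi_t=(v_{t+1}^Tx)^2/|x|_t^2,\qquad\text{so that}\qquad|x|_{t+1}^2=(1-\xi_t)|x|_t^2 .
\]

\subsection{Finding the optimal basis}

Let $\bar x$ be the point of $X_k$ that minimizes $|\cdot|_k$. By Lemma \ref{post}(a), $x$ and $2\bar x-x$ have the same law given $\cF_k$. The next lemma therefore says that the signs of prescribed coordinates of $x$ cannot be predicted.

\begin{lemma}\label{sign}
Let $H$ and $\beta$ be independent and standard Gaussian, and let $m\to\infty$ with $k=o(m)$. Then $\bar x_j\to0$ in probability, for any index $j$ chosen in advance.
\end{lemma}

\begin{proof}
By Lemma \ref{post}(a), given $\cF_t$, the direction of $x$ is uniform on a hemisphere in the span of $X_t$. So $\E[\xi_t\mid\cF_t]\le1/(N+1)$, and $|x|_k/\|x\|\to1$ in probability. The same argument applies to the system $H^T\pi=e_j$, for which $U_k$ is spanned by $O(k)$ adaptive queries. It gives $S_{k,j}/\|H^{-T}e_j\|\to1$. Hence $|x|_k/\sqrt m$ and $S_{k,j}$ both converge in law to $1/\chi_1$.

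Given $\cF_k$, these two variables are distributed as $d_k\|g\|/(\sqrt m\,|g_1|)$ and $\sigma_{k,j}/\chi_1$, where $g$ is standard Gaussian in $\R^{N+1}$. Comparing the characteristic functions of their logarithms near $0$, we find that $d_k\to1$ and $\sigma_{k,j}\to1$ in probability.

Finally, given $\cF_k$, the coordinate $x_j$ is Cauchy with center $\bar x_j$ and width $d_k\sigma_{k,j}$. Unconditionally it is standard Cauchy. Comparing characteristic functions once more gives $\bar x_j\to0$.
\end{proof}

\begin{theorem}\label{basis}
There is $\alpha=\alpha(r)>0$ such that, for large $n$, every algorithm with at most $\alpha n$ queries fails to find the optimal basis of a planted instance with probability at least $\alpha$.
\end{theorem}

\begin{proof}
Suppose not. Then along a sequence $n\to\infty$ there are algorithms with $o(n)$ queries and failure probability $o(1)$. We run them on instances that are one pivot away from a known basis.

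Choose uniformly a basis $\cB$, distinct indices $i,i'\in\cB$, and an index $j\notin\cB$. Draw $A,x,y,s$ as in the planted ensemble, except that $x_i$, $x_{i'}$ and $-s_j$ are independent and uniform on $[0,K^{-5}/n]$. Set $b=Ax$ and $c=A^Ty-s$. In this proof, then, $\cB$ is feasible but not optimal. Put $t=A_\cB^{-1}a_j$ and $\pi_l=A_\cB^{-T}e_l$. Let $\mathcal G$ be the event that, for $l\in\{i,i'\}$,
\[
K^{-1}\le|t_l|\le K,\qquad \|x\|,\|y\|,\|s\|,\|t\|,\|\pi_l\|,\|A^T\pi_l\|\le K\sqrt n,
\]
and that for all $p\notin\{i,i',j\}$,
\[
x_p\ge\frac{1+|t_p|}{K^2n}\quad(p\in\cB),\qquad s_p\ge\frac{1+|a_p^T\pi_l|}{K^2n}\quad(p\notin\cB).
\]
The first group of conditions has probability close to one for large $K$. Given a matrix $A$ that satisfies its part of them, a union bound shows that the second group fails with probability $O(1/K)$. Fix $K$ so that $\PP(\mathcal G)\ge0.9$.

Suppose that $\mathcal G$ holds and $t_i>0>t_{i'}$. The basic solutions for $\cB'=\cB\cup\{j\}\setminus\{i\}$ are
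\[
x'=x+\lambda(e_j-t),\qquad y'=y+\lambda'\pi_i,\qquad s'=s+\lambda'A^T\pi_i,
\]
where $\lambda=x_i/t_i$ and $\lambda'=-s_j/t_i$ lie in $(0,K^{-4}/n]$. The coordinates $i,i',j$ of $x'+s'$ are positive and smaller than $K^{-2}/n$, and all others are at least $K^{-2}/n$. So $\cB'$ is the optimal basis. The squared norms of $x',y',s'$ differ from those of $x,y,s$ by $O(1)$.

We now compare densities. For fixed $A$, the map $(x_\cB,y,s_\cN)\mapsto(b,c)$ has Jacobian $(\det A_\cB)^2$, and $|\det A_{\cB'}|=t_i|\det A_\cB|$. Hence, on the event just described and given $(\cB,i,i',j)$, the density of the data is at most $Cn^3$ times their planted density given $\cB'$. For each $\cB'$ there are $m(m-1)(n-m)$ equally likely triples $(i,i',j)$. For given data, at most two of them list the three smallest coordinates of $x'+s'$. Averaging over the triples cancels the factor $n^3$, and
\[
\PP(\mathcal G,\ t_i>0>t_{i'},\ \text{output}\ne\cB')\le C\,\PP_{\rm planted}(\text{failure})=o(1).
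\]
The same holds with $i$ and $i'$ exchanged. Each of the two sign patterns has probability $1/4$. Consequently
\begin{align*}
\PP(\text{output}=\cB',\ t_i>0>t_{i'})&\ge0.15-o(1),\\
\PP(\text{output}=\cB',\ t_i<0<t_{i'})&\le0.1+o(1).
\end{align*}

Now reveal $\cB,i,i',j,x,y,s$ and all columns outside $\cB$. The run can then be simulated with $o(n)$ queries to $H=\sqrt nA_\cB$, one of which supplies $b$ and $c$. Moreover $t=H^{-1}\beta$ with $\beta=\sqrt n\,a_j$. The output is $\cF_k$-measurable, and the conditional law of $t$ is symmetric about a point $\bar t$. By Lemma \ref{sign}, $\bar t_i$ and $\bar t_{i'}$ tend to zero, while $t_i$ and $t_{i'}$ are standard Cauchy. So the two probabilities above differ by $o(1)$, a contradiction.
\end{proof}

\subsection{Approximating the optimal vertex}

For this problem we may reveal $\cB$, $y^*$, $A_\cN$ and $c_\cN$. One query then supplies $c_\cB=A_\cB^Ty^*$. In both ensembles, what remains is a system $Hx=\beta$ in which $H$, given $\beta$ and the other revealed data, has the law $\PP_1$ reweighted by
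\begin{equation}\label{weight}
h(x)=e^{-\kappa\|x\|^2/2}\,{\bf 1}\{x\ge0\},\qquad\kappa\in\{0,1\}.
\end{equation}

In the conditioned ensemble, $(A_\cN,c_\cN)$ is independent of $(A_\cB,b)$ given $y^*$. The change of variables $c_\cB=A_\cB^Ty^*$ shows that, given $(y^*,b)$, the density of $A_\cB$ is proportional to
\[
|\det A_\cB|\;e^{-n(\|A_\cB\|_F^2+\|A_\cB^Ty^*\|^2)/2}\;{\bf 1}\{A_\cB^{-1}b\ge0\}.
\]
Let $L=(I+y^*y^{*T})^{1/2}$, $H=\sqrt n\,LA_\cB$ and $\beta=\sqrt m\,Lb/\|Lb\|$. This gives (\ref{weight}) with $\kappa=0$, and $x$ is a known multiple of $x^*_\cB$.

In the planted ensemble, append two Gaussian rows to $\sqrt nA_\cB$. The result is distributed as $OH$, where $O$ is a uniform $(m+2)\times m$ orthonormal frame and $H$ is an independent Gaussian matrix reweighted by $(\det H)^2$. Indeed, both matrices are left invariant and have the same Wishart Gram matrix. Put $x=x^*_\cB$, and reveal $O$ and $\beta=Hx$. The change of variables from $x$ to $\beta$ removes one power of $|\det H|$, which gives (\ref{weight}) with $\kappa=1$.

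In both cases one query to $H$ simulates one query to $A$. Positivity is an exponentially rare event, and it does help the algorithm. The following estimate, proved in Appendix B, limits this help.

\begin{lemma}\label{flux}
There are absolute constants $C$ and $\alpha>0$ such that, in both ensembles, for $t\le m/4-1$ and $\theta>0$,
\[
\E\big[\xi_t\,{\bf 1}\{|x|_t\le\theta\sqrt m\}\big]\le C(\theta+1/m).
\]
Except with probability $C/m$, we have $\xi_t\le1-\alpha$ for all these $t$. Moreover $\PP(\|x\|\le\theta\sqrt m)\le C\theta$ and $\PP(\|x\|\ge\sqrt m/\theta)\le C\theta^2$.
\end{lemma}

\begin{theorem}\label{vertex}
In both ensembles, an algorithm with $k\ge1$ queries achieves accuracy $\epsilon$ with probability at most
\[
C\big[k(\epsilon+1/m)\big]^{2/3},
\]
where $C$ is absolute. This holds even if it is given the optimal basis and the optimal dual solution.
\end{theorem}

\begin{proof}
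We may assume that $p=k(\epsilon+1/m)$ is small. Make the output one more query, so that success implies $|x|_{k+2}\le\epsilon\|x\|$. Let $\theta=\epsilon p^{-1/3}$ and $\Lambda=2\theta\sqrt{m/\alpha}$. Outside an event of probability $Cp^{2/3}$, we have $\Lambda<\|x\|\le p^{-1/3}\sqrt m$ and all $\xi_t\le1-\alpha$.

Success then implies $|x|_{k+2}\le\theta\sqrt m$. At the first time with $|x|_t\le\Lambda$ we still have $|x|_t\ge2\theta\sqrt m$. The later factors $1-\xi_t$ thus have product at most $1/4$, so
\[
\sum_{t<k+2}\xi_t\,{\bf 1}\{|x|_t\le\Lambda\}\ge3/4 .
\]
By Lemma \ref{flux} and Markov's inequality, this has probability at most $Ck(\theta+1/m)\le Cp^{2/3}$.
\end{proof}

Theorems \ref{upper}, \ref{basis} and \ref{vertex}, together with the trivial bound $m$, determine the query complexity.

\begin{corollary}\label{final}
Fix a sufficiently small failure probability $\delta>0$. In the planted ensemble, finding the optimal basis takes $\Theta(n)$ queries. Reaching accuracy $\epsilon\le1/C$ takes $\Theta(\min\{1/\epsilon,n\})$ queries. In the conditioned ensemble, reaching any accuracy $\epsilon\le1/n$ takes $\Theta(n)$ queries.
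\end{corollary}

\section{Summary and discussion}

We have shown that the time needed to solve a Gaussian linear program by matrix-vector products is linear in its size. No algorithm improves by more than a constant factor on reading the whole matrix. In the planted ensemble this limit is attained by a standard iteration that stores only a few vectors. Theorem \ref{vertex} also shows that knowing the optimal basis in advance saves at most a constant factor.

For analog computation, the flow (\ref{flow}) identifies the optimal basis in the ensemble of \cite{BFFS} in time $O(n\log n)$. This is the time conjectured there for the Faybusovich flow, and it is achieved here with fixed couplings and rectifiers only. Our lower bounds apply to devices that read their products at discrete times. They do not cover noiseless continuous readout.

Several questions remain open. In the conditioned ensemble our bounds do not match for $\epsilon\gg1/n$, and the upper bound for the Halpern method carries a logarithm. Unlike \cite{Xiong}, we have neither tracked the dependence on $\delta$ nor treated sub-Gaussian entries. We expect Theorem \ref{errorbound} to hold for such entries as well.

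\appendix

\section{The effect of the smallest basic variables}

Here we prove (\ref{g2}). Condition on $\cB,x^*,y^*,s^*$, and in the conditioned ensemble also on $b$, with values as in Lemma \ref{typ}. Let $J$ index the $\ell$ smallest coordinates of $x^*_\cB$. Put
\[
E=\{u\in\R^{\cB\setminus J}:u\perp x^*\},\qquad\dim E=m-\ell-1 .
\]
We shall use events that fail with probability at most $C\ell e^{-\ell/C}$. The sum of these bounds over $\ell\ge\ell_0$ is small for a large constant $\ell_0$, so it suffices to treat one value of $\ell$.

\paragraph{Reduction to a Gaussian matrix.}
In the planted ensemble let $G=\sqrt nA$. In the conditioned ensemble let $\Pi$ be the projection onto $\{b,y^*\}^\perp\cong\R^{m-2}$, and set
\[
G=\sqrt n\,\Pi A+gx^{*T}/\|x^*\|,\qquad a=\sqrt n\,A^Tb/\|b\|,
\]
where $g$ is an independent standard Gaussian vector. Write $G_E$ for the restriction of $G$ to $E$, and $G_E^+$ for its pseudoinverse. We work under a law $Q$ with three properties:
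\begin{itemize}
\item $G_E^TG_E$ is Wishart with $m$ degrees of freedom;
\item $G|_{E^\perp}$ is standard Gaussian and independent of $G_E$;
\item in the conditioned ensemble, $P_Ea$ is independent of $G$ and centered Gaussian with covariance at most $I$.
\end{itemize}
By the first property and \cite[Proposition 10.4]{HMT}, for $t\ge1$,
\begin{equation}\label{hmt}
Q\Big(\|G_E^+\|>Ct\frac{\sqrt n}{\ell}\ \text{ or }\ \|G_E^+\|_F>Ct\sqrt{\frac n\ell}\Big)\le Ct^{-\ell}.
\end{equation}

In the planted ensemble, $Q$ is the true law. In the conditioned ensemble, given $(x^*,y^*,s^*)$, the density of $A$ is proportional to
\[
(\det A_\cB)^2\exp\Big[-\frac n2\big(\|A\|_F^2+\|Ax^*\|^2+\|A^Ty^*-s^*\|^2\big)\Big].
\]
Drop the determinant for the moment, and condition on $Ax^*=b$. Then $G$ is standard Gaussian. It is independent of the rows $u^TA$ for unit vectors $u$ in the plane of $b$ and $y^*$. On $E'=\R^\cB\cap x^{*\perp}$, each such row is a centered isotropic Gaussian with variance at most $1/n$. Let $a'$ be the row with $u\perp b$, scaled to unit variance on $E'$.

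Now $\det A_\cB$ is a constant times the determinant of the standard Gaussian matrix formed by $G$ and $a'$ on $E'$. Splitting its columns along $E$ gives
\[
(\det A_\cB)^2\propto\det(G_E^TG_E)\,Z_1Z_2,\qquad Z_1=1+\|(G_E^+)^TP_Ea'\|^2 .
\]
Here $Z_2$ is independent of $(G_E,P_Ea')$ and is distributed as the squared determinant of an $\ell\times\ell$ Gaussian matrix.

Define $Q$ by reweighting the Gaussian law with $\det(G_E^TG_E)$ alone. This raises the degrees of freedom from $m-2$ to $m$, so $Q$ has the three properties. Under $Q$ we have $\E Z_1=(m-1)/\ell$, and $\E Z_1^2\le C(n/\ell)^2$ by (\ref{hmt}). Also $\E Z_2^2/(\E Z_2)^2=(\ell+1)(\ell+2)/2$. By the Cauchy--Schwarz inequality, an event of $Q$-probability $p$ has true probability at most $C\ell\sqrt p$.

\paragraph{Gaussian estimates.}
Consider the cone $\mathcal C=\R_+^{J\cup\cN}\oplus\R x^*_{\cB\setminus J}$ in $E^\perp$, and its subset
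\[
\cT=\{v\in\mathcal C:\ \|v\|\le1,\ \tau v^Ts^*\le\sqrt\ell/10\}.
\]
By Lemma \ref{typ}(iii), a standard Gaussian vector $g$ satisfies $\sum_{j\in\cN}\E(g_j-\tau s_j^*)_+^2\le Cn/\tau$. Choose $\tau$, of order $n/\ell$, so that this bound equals $\ell/100$. Writing $g^Tv=(g-\tau s^*)^Tv+\tau v^Ts^*$, we get for large $\ell$
\[
w(\cT):=\E\sup_{v\in\cT}g^Tv\le\Big(1+\frac\ell2+\frac\ell{100}\Big)^{1/2}+\frac{\sqrt\ell}{10}\le0.82\sqrt\ell .
\]

We use two standard inequalities for a standard Gaussian matrix $\Gamma$ with $p$ rows and a fixed matrix $S$. They are Gordon's theorem and Chevet's inequality, each combined with Gaussian concentration \cite{Gordon,V}. Each of the bounds
\[
\inf_{v\in\cT,\,\|v\|=1}\|\Gamma v\|\ge\sqrt{p-1}-w(\cT)-t,\qquad
\sup_{v\in\cT}\|S\Gamma v\|\le C\big(\|S\|_F+(w(\cT)+t)\|S\|\big)
\]
holds with probability at least $1-e^{-t^2/2}$.

Let $P$ be the projection onto $(GE)^\perp$, whose rank is $\ell\pm1$. Apply these inequalities given $G_E$ and $P_Ea$. Outside $Q$-probability $Ce^{-\ell/C}$ we obtain
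\begin{align}
\|PGv\|&\ge\sqrt\ell/10&&\text{for unit }v\in\cT,\label{lo}\\
\|SGv\|&\le C(\|S\|_F+\sqrt\ell\,\|S\|)&&\text{for }v\in\cT\cup\{x_J^*/\|x_J^*\|\}.\label{hi}
\end{align}
Here $S$ is $P$, $G_E^+$ or, in the conditioned ensemble, $a^TG_E^+$. By (\ref{hmt}) and Gaussian concentration, we may also assume
\[
\|G_E^+\|\le C\sqrt n/\ell,\qquad\|G_E^+\|_F\le C\sqrt{n/\ell},\qquad\|a^TG_E^+\|\le C\sqrt{n/\ell}.
\]

\paragraph{Conclusion.}
Let $x\ge0$. Put $\lambda=1$ in the planted ensemble and $\lambda=x^Tx^*/\|x^*\|^2$ in the conditioned one, and let $u=x-\lambda x^*$. In both cases $\|Gu\|\le\sqrt n\|A(x-x^*)\|\le3\sqrt nR$. The component of $u$ in $E^\perp$ is $u'=v-\lambda x_J^*$, where $v\in\mathcal C$ and $v^Ts^*=D$. Set
\[
\Theta=\sqrt n\,R+nD/\ell+\lambda\ell^2/n .
\]
By Lemma \ref{typ}(iv), $\sqrt\ell\,\|x_J^*\|\le C\ell^2/n$. So (\ref{hi}) gives $\|PGv\|=\|PG(u+\lambda x_J^*)\|\le C\Theta$.

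If $v/\|v\|\in\cT$, then (\ref{lo}) gives $\|v\|\le C\Theta/\sqrt\ell$. Otherwise $\|v\|\le10\tau D/\sqrt\ell$. In either case $v\in C\Theta\ell^{-1/2}\cT$, and $\|u'\|\le C\Theta/\sqrt\ell$. Since $P_Eu=G_E^+(Gu-Gu')$, inequality (\ref{hi}) yields
\[
\|u\|\le C\Theta\sqrt n/\ell .
\]
This is (\ref{g2}) for the planted ensemble.

In the conditioned ensemble we must also bound $\lambda-1$. By (\ref{hi}) with $S=a^TG_E^+$, and since $\|a\|\le3\sqrt n$, we have $|a^Tu|\le C\Theta\sqrt{n/\ell}$. Moreover
\[
(\lambda-1)\sqrt n\,\|b\|=a^T(x-x^*)-a^Tu,\qquad|a^T(x-x^*)|\le3\sqrt nR .
\]
Hence $\|x-x^*\|\le C\Theta\sqrt{n/\ell}$. Finally, $\lambda\le1+C\|x-x^*\|/\sqrt n$. The resulting term $C\ell^{3/2}\|x-x^*\|/n$ is absorbed by the left-hand side when $\ell^{3/2}/n$ is small. This proves (\ref{g2}) with $\gamma=1/2$.

\section{The progress made by one query}

Here we prove Lemma \ref{flux}. All constants are absolute, and we may assume that $m$ is large. We begin with a one-dimensional fact.

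\begin{lemma}\label{oned}
Let $f$ be a probability density on $[0,\infty)$ with mean $\mu$, such that $f(u)e^{u^2/2}$ is log-concave. Then $\mu f(0+)\le3\int_0^1f$.
\end{lemma}

\begin{proof}
Write $f_0=f(0+)$ and $p=\int_0^1f$, and assume $f_0>0$. A log-concave density has an increasing hazard rate, so $\mu f_0\le1$ and $p\ge1-e^{-f_0}$. If $\mu\le2$, then $\mu f_0\le\min\{2f_0,1\}\le3p$.

Let $\mu>2$, and let $u_0$ be the mode. The excess over $u_0$ is stochastically dominated by a half-normal variable, so $u_0\ge\mu-1$. On $(0,1)$ we have $(\log f)'(u)\ge u_0-u\ge\mu-2$. Hence $p\ge f_0\mu/2$.
\end{proof}

\paragraph{Unconditional estimates.}
In the planted ensemble, $x$ is half-normal and independent of $H$, and $\|\beta\|/\|x\|$ is distributed as $\chi_{m+2}$. In the conditioned ensemble, $H$ has the law $\PP_1$ up to the signs of its columns. Under $\PP_1$ the direction of $x$ is uniform, and $\|\beta\|/\|x\|$ is an independent $\chi_2$ variable. Indeed, after rotating $\beta$ onto a coordinate axis, this ratio is the distance of one row from the span of the others.

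These descriptions give the two bounds on $\|x\|$ in Lemma \ref{flux}. They also show that each $x_j$ has density at most $C$, and that $\PP(\|\beta\|>4m)\le C/m$. Since $\zeta\le\|H\|/\|\beta\|$ and $\E\|H\|^4\le Cm^2$, they give $\E\zeta\le C$ and $\kappa\,\E[\zeta^2\|x\|^2]\le C$.

The weight (\ref{weight}) depends only on $x$, so Lemma \ref{post}(c) remains valid. Fix $t$ and write $\sigma_j=\sigma_{t,j}$. Then
\begin{equation}\label{marg}
\kappa\sum_j\E\sigma_j^2\le Cm,\qquad
\PP(x_j\le\theta\sigma_j)\le\E\min\big\{1,\theta^2(x_j^{-1}+\zeta)^2\big\}\le C\theta .
\end{equation}

\paragraph{The expected progress.}
Given $\cF_t$, let $\omega$ be an independent $\chi^2_{N+2}$ variable, and put $\tau=\omega/|x|_t^2$. By Lemma \ref{post}(a), the density of $x$ given $\cF_t$ and $\tau$ is proportional to
\[
\exp\big(-\kappa\|x\|^2/2-\tau|x|_t^2/2\big)\qquad\text{on the polyhedron }X_t\cap\R_+^m .
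\]
Let $\langle\cdot\rangle$ denote expectation under this law, and let $\mu=\langle x\rangle$. Let $f_j$ be the density of $x_j$. Coordinates with $\sigma_j=0$ are constant and are omitted from the sums below.

We use two consequences of strong log-concavity \cite{BL}. A linear function whose norm on $(Y_t,|\cdot|_t)$ is $\sigma$ has variance at most $\sigma^2/\tau$. Its density, multiplied by $e^{\tau u^2/(2\sigma^2)}$, is log-concave. The first of these gives
\[
\langle\omega\xi_t\rangle=\tau\big\langle(v_{t+1}^Tx)^2\big\rangle\le1+\tau|\mu|_t^2=1+\langle\omega\rangle-\tau\big\langle|x-\mu|_t^2\big\rangle .
\]
Apply the divergence theorem on the polyhedron to the field $x-\mu$ multiplied by the density. The flux through a facet $\{x_j=0\}$ is $\mu_jf_j(0+)$, so
\[
N-\tau\big\langle|x-\mu|_t^2\big\rangle-\kappa\big\langle\|x-\mu\|^2\big\rangle\le\sum_j\mu_jf_j(0+).
\]
Combining the two inequalities with the variance bound and Lemma \ref{oned},
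\begin{equation}\label{stein}
\langle\omega\xi_t\rangle\le3+\langle\omega-N-2\rangle+\sum_j\Big(\frac{\kappa\sigma_j^2}{\tau}+3\big\langle{\bf 1}\{x_j\le\sigma_j/\sqrt\tau\}\big\rangle\Big).
\end{equation}

For $\theta\le1$, multiply (\ref{stein}) by $\psi=(1-1/(\theta\sqrt\tau))_+$ and take expectations. For fixed $x$ and $\cF_t$, integration by parts in $\omega$ gives
\[
\E[(\omega-N-2)\psi]=\E[2\omega\,\partial_\omega\psi]\le1 .
\]
The factor $\psi$ vanishes unless $\tau^{-1/2}<\theta$. So (\ref{marg}) yields $\E[\omega\xi_t\psi]\le4+Cm\theta$.

If $|x|_t\le\theta\sqrt m/4$, then $\omega\psi\ge\omega-\sqrt{m\omega}/4$. The mean of this over $\omega$ is at least $m/4$, because $N+2\ge m/2$. Hence
\[
\E\big[\xi_t\,{\bf 1}\{|x|_t\le\theta\sqrt m/4\}\big]\le C(\theta+1/m).
\]
This is the first claim of Lemma \ref{flux}, which is trivial for larger $\theta$.

\paragraph{Absence of large jumps.}
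Fix $\beta$ with $\|\beta\|\le4m$. Under $\PP_1$, the event $\{x\ge0,\ \|x\|^2\le\|\beta\|\}$ has probability $2^{-m}e^{-\|\beta\|/2}$. So $\E_1h\ge e^{-5m}$, and since $h\le1$, the reweighting increases probabilities by a factor of at most $e^{5m}$.

By Lemma \ref{post}(a), under $\PP_1$ and given $\cF_t$, the direction of $x$ has density at most $C\sqrt m$ with respect to the uniform measure on an $N$-sphere. Therefore $\PP_1(\xi_t>1-\alpha)\le C\sqrt m\,\alpha^{N/2}$. Taking $\alpha=e^{-30}$ and summing over $t$ completes the proof.

\end{document}
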